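\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BF}{\mathcal{B}_F}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the Huang--Yang upper bound\\ for the low-density Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giacomelli, Hainzl, Nam and Seiringer that the Huang--Yang formula bounds from above the ground state energy density of a dilute spin $1/2$ Fermi gas. Under the same assumptions, the error improves from $O(\rho^{7/3+1/9})$ to $O(\rho^{8/3})$. The trial state is of coupled-cluster type: it is obtained from the Fermi sea by exponentiating an operator that creates excitations and never removes them. Annihilation operators act on this state by exact formulas, which reduce the computation of the energy to two operator norm bounds, both uniform in the volume.
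\end{abstract}

\tableofcontents

\section{Introduction and main result}

Huang and Yang \cite{HY} predicted that three terms in the low-density expansion of the energy of a repulsive Fermi gas are determined by the scattering length alone. The first two were established by Lieb, Seiringer and Solovej \cite{LSS}, and the remainder was then improved in \cite{FGHP,Gia,Lau}. The third term was obtained by Giacomelli, Hainzl, Nam and Seiringer, as an upper bound in \cite{GHNS1} and as a lower bound in \cite{GHNS2}. There are related results at low temperature \cite{CWZ} and in two dimensions \cite{HSS}. The aim of this paper is an elementary proof of the upper bound.

Let $\Lambda=[-L/2,L/2]^3$, regarded as a torus. Given $V_\infty:\R^3\to\R$, let $V(x)=\sum_{n\in\Z^3}V_\infty(x+Ln)$ and
\[
H_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{1\le i<j\le N}V(x_i-x_j)\qquad\text{on }\ \bigwedge^N L^2(\Lambda,\mathbb{C}^2).
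\]

\begin{assumption}\label{asu}
$V_\infty\ge0$ is a radial function in $L^2(\R^3)$ that vanishes for $|x|>R_0$, for some $R_0>0$.
\end{assumption}

Write $\mathfrak h(N_\up,N_\dn)$ for the subspace with $N_\sigma$ particles of spin $\sigma\in\{\up,\dn\}$, and $E_L(N_\up,N_\dn)$ for the infimum of $\langle\psi,H_N\psi\rangle$ over its unit vectors. The energy density is
\begin{equation}\label{eq:e}
e(\rho_\up,\rho_\dn)=\lim_{\substack{L\to\infty\\ N_\sigma/L^3\to\rho_\sigma}}\frac{E_L(N_\up,N_\dn)}{L^3};
\end{equation}
see \cite{Rob,Rue} for the existence of the limit. The scattering length $a$ is defined through
\begin{equation}\label{eq:scatt}
-2\Delta\varphi_\infty=V_\infty(1-\varphi_\infty),\qquad \lim_{|x|\to\infty}\varphi_\infty(x)=0,\qquad 8\pi a=\int_{\R^3}V_\infty(1-\varphi_\infty).
\end{equation}
The solution $\varphi_\infty$ is radial and satisfies $0\le\varphi_\infty\le1$ \cite[Appendix C]{LSSY}. This fact and the existence of \eqref{eq:e} are the only results that we take from the literature.

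The third term of the expansion involves the function $F(x)=\frac1{35}(6\pi^2)^{1/3}\,\Phi(x^{1/3})$, where
\begin{align}\label{eq:Phi}
\Phi(y)&=48y^7\ln y-48(1+y^7)\ln(1+y)+21\big(1-6y^2+5y^3+5y^4-6y^5+y^7\big)\ln\frac{|1-y|}{1+y}\nonumber\\
&\quad+6\big(15y-4y^2+33y^3+33y^4-4y^5+15y^6\big).
\end{align}
By continuity, $\Phi(0)=0$ and $\Phi(1)=48(11-2\ln2)$. Since $\Phi(y)=y^7\Phi(1/y)$, the expression $\rho_\up^{7/3}F(\rho_\dn/\rho_\up)$ is symmetric in the two densities. It is understood to be zero if one of them vanishes.

\begin{theorem}[Upper bound]\label{thm}
Under Assumption \ref{asu} there is a constant $C$, depending only on $V_\infty$, such that for all sufficiently small $\rho=\rho_\up+\rho_\dn>0$
\begin{equation}\label{eq:main}
e(\rho_\up,\rho_\dn)\le\frac35(6\pi^2)^{\frac23}\Big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\Big)+8\pi a\rho_\up\rho_\dn+a^2\rho_\up^{\frac73}F\Big(\frac{\rho_\dn}{\rho_\up}\Big)+C\rho^{\frac83}.
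\end{equation}
For equal densities this reads
\[
e(\rho/2,\rho/2)\le\frac35(3\pi^2)^{\frac23}\rho^{\frac53}+2\pi a\rho^2+\frac4{35}(11-2\ln2)(9\pi)^{\frac23}a^2\rho^{\frac73}+C\rho^{\frac83}.
\]
\end{theorem}

With the larger error $O(\rho^{7/3+1/9})$, this is \cite[Theorem 1.2]{GHNS1}. The order $\rho^{8/3}$ is that of the interaction energy of the fully polarized gas \cite{LS}, so it cannot be improved in general.

The trial state of \cite{GHNS1} is built from two unitary quasi-bosonic Bogoliubov transformations, one for high and one for low momenta. Each part of the Hamiltonian has to be followed through both of them, by commutator expansions and Gr\"onwall estimates. We use instead the vector $e^B\psi_0$, where $\psi_0$ is the Fermi sea and $B$ only creates excitations. All terms of $B$ commute with each other, so the action of an annihilation operator on this vector is given exactly by one commutator. The norm of the vector is never needed. There is no Duhamel expansion, no Gr\"onwall argument, no momentum cut-off and no parameter to optimize.

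Several ingredients come from earlier work. States of the form $e^B\psi_0$ are the basis of the coupled-cluster method of Coester and K\"ummel \cite{CK}. Coefficients of Bethe--Goldstone type \cite{BG}, and their factorization by an integral over an auxiliary time, are taken from \cite{GHNS1}, as are the selection rule in Section \ref{sec:energy} and the large-momentum expansion in Lemma \ref{lem:G}. A generator of the same form as ours defines the unitary transformation used for a softened potential in \cite{HSS}. The lower bound in \cite{GHNS2} completes squares with cubic operators of the same kind as our $T$ below, and our state can be thought of as one that annihilates the kinetic square. For bosons, exact formulas for the action of annihilation operators on a non-unitary trial state are used in \cite{BBCOS} to work directly in the thermodynamic limit. Finally, the idea of bounding an odd fermionic operator by its anticommutator goes back to Bell \cite{Bell} and is used in \cite{CHN,Chr}. What we add is the observation that the energy of the coupled-cluster state is controlled by two local operator norms, together with the bounds on these norms.

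\bigskip
{\bf Organization of the paper.} Section \ref{sec:ingr} defines the trial state and states the two key estimates. They are proved in Section \ref{sec:TS}, using two lemmas from Section \ref{sec:prel}. The energy of the trial state is computed in Section \ref{sec:energy}, and the thermodynamic limit is taken in Section \ref{sec:concl}. The appendix evaluates the integral that gives $F$.

\section{Main ingredients in the proof}\label{sec:ingr}

Fix $\rho_\up$ and $\rho_\dn$, let $\Lambda^*=(2\pi/L)\Z^3$, and put
\[
k_F^\sigma=(6\pi^2\rho_\sigma)^{1/3},\qquad \BF^\sigma=\{k\in\Lambda^*:|k|\le k_F^\sigma\},\qquad \kappa=\max_\sigma k_F^\sigma,\qquad \tau=\kappa^{-2}.
\]
We choose $N_\sigma=|\BF^\sigma|$. This is allowed in \eqref{eq:e}, because $n_\sigma:=N_\sigma/L^3\to\rho_\sigma$. We always assume $\kappa\le1$ and $L\ge\max\{\kappa^{-1},4R_0\}$, so that $n_\sigma\le C\kappa^3$. Constants $C$ depend only on $V_\infty$. The error allowed in \eqref{eq:main} is $C\kappa^8$.

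Let $W_\infty=V_\infty(1-\varphi_\infty)$, let $W$ be its periodization, and let $\hat W(p)=\int_{\R^3}W_\infty(x)e^{-ip\cdot x}dx$. If $\varphi$ denotes the periodic function that equals $\varphi_\infty$ on $\Lambda$, then
\begin{equation}\label{eq:W}
0\le W=V(1-\varphi)\le V,\qquad \int_\Lambda W=8\pi a,\qquad \varphi_\infty=\frac1{8\pi|\cdot|}*W_\infty .
\end{equation}
Unless indicated otherwise, spatial integrals and norms are taken over $\Lambda$. For $x,y\in\Lambda$ we write $|x-y|$ for the distance on the torus.

\subsection{Particles and holes}

On the fermionic Fock space, let $\hat a_{k,\sigma}$ annihilate the plane wave $L^{-3/2}e^{ik\cdot x}$ with spin $\sigma$. The canonical anticommutation relations imply
\begin{equation}\label{eq:CAR}
\Big\|\sum_k f(k)\hat a_{k,\sigma}\Big\|^2=\sum_k|f(k)|^2 .
\end{equation}
We split the annihilation field as $a_{x,\sigma}=b_{x,\sigma}+c_{x,\sigma}$, with
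\[
b_{x,\sigma}=L^{-\frac32}\sum_{k\notin\BF^\sigma}e^{ik\cdot x}\hat a_{k,\sigma},\qquad c_{x,\sigma}=L^{-\frac32}\sum_{k\in\BF^\sigma}e^{ik\cdot x}\hat a_{k,\sigma}.
\]
Thus $b$ removes an excited particle and $c$ creates a hole. By \eqref{eq:CAR},
\begin{equation}\label{eq:c}
\|c_{x,\sigma}\|=n_\sigma^{1/2},\qquad \|\nabla_x^jc_{x,\sigma}\|\le C\kappa^{\frac32+j}\quad(j=0,1,2).
\end{equation}
The Fermi sea $\psi_0$ is the normalized Slater determinant filling $\BF^\up$ and $\BF^\dn$. It satisfies $b_{x,\sigma}\psi_0=c_{x,\sigma}^*\psi_0=0$ and has kinetic energy $E_0=\sum_\sigma\sum_{k\in\BF^\sigma}|k|^2$. Define
\[
\omega_\sigma(k)=\big||k|^2-(k_F^\sigma)^2\big|+\frac\kappa L,\qquad
\K=\sum_\sigma\Big(\sum_{k\notin\BF^\sigma}\omega_\sigma(k)\hat a^*_{k,\sigma}\hat a_{k,\sigma}+\sum_{k\in\BF^\sigma}\omega_\sigma(k)\hat a_{k,\sigma}\hat a^*_{k,\sigma}\Big).
\]
The term $\kappa/L$ only serves to compare lattice sums with integrals.

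A unit vector $\psi\in\mathfrak h(N_\up,N_\dn)$ has as many holes as excited particles of each spin:
\begin{equation}\label{eq:balance}
\int dx\,\|c^*_{x,\sigma}\psi\|^2=\int dx\,\|b_{x,\sigma}\psi\|^2 .
\end{equation}
Without the term $\kappa/L$, its kinetic energy would therefore equal $E_0+\langle\psi,\K\psi\rangle$. Hence
\begin{equation}\label{eq:H}
\langle\psi,H_N\psi\rangle\le E_0+\langle\psi,\K\psi\rangle+\int dxdy\,V(x-y)\Big(\|a_{y,\dn}a_{x,\up}\psi\|^2+\frac12\sum_\sigma\|a_{y,\sigma}a_{x,\sigma}\psi\|^2\Big).
\end{equation}

For $t>0$, let $b^t_{x,\sigma}$ and $c^t_{x,\sigma}$ be defined like $b_{x,\sigma}$ and $c_{x,\sigma}$, with an extra factor $e^{-t\omega_\sigma(k)}$ in the sums. These are bounded operators, and
\begin{equation}\label{eq:u}
\{b_{x,\sigma},b^{t*}_{y,\sigma'}\}=\delta_{\sigma\sigma'}u^t_\sigma(x-y),\qquad u^t_\sigma(x)=\frac1{L^3}\sum_{k\notin\BF^\sigma}e^{-t\omega_\sigma(k)}e^{ik\cdot x}.
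\end{equation}

\subsection{The trial state}

Two particles of opposite spin and momenta $r,r'$ can scatter out of the Fermi sea to $r+p,\,r'-p$ if $(p,r,r')$ belongs to
\[
\mathcal P=\big\{(p,r,r')\in\R^9:\ |r|\le k_F^\up<|r+p|,\ \ |r'|\le k_F^\dn<|r'-p|\big\}.
\]
The cost in kinetic energy is
\[
\lambda=\lambda(p,r,r')=|r+p|^2-|r|^2+|r'-p|^2-|r'|^2>0 .
\]
On $\mathcal P$, the sum of the four corresponding values of $\omega$ is $\lambda+4\kappa/L$. Let $\mathcal P_L=\mathcal P\cap(\Lambda^*)^3$.

\begin{definition}[Trial state]\label{def:trial}
We set $\psi=e^B\psi_0/\|e^B\psi_0\|$, where
\begin{align}
B&=-\frac1{L^3}\sum_{(p,r,r')\in\mathcal P_L}\frac{\hat W(p)}{\lambda+4\kappa/L}\,\hat a^*_{r+p,\up}\hat a^*_{r'-p,\dn}\hat a_{r',\dn}\hat a_{r,\up}\label{eq:B1}\\
&=-\int_0^\infty dt\int dxdy\,W(x-y)\,b^{t*}_{x,\up}b^{t*}_{y,\dn}c^t_{y,\dn}c^t_{x,\up}.\label{eq:B2}
\end{align}
\end{definition}

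The second line follows from $1/E=\int_0^\infty e^{-tE}dt$. The denominators in \eqref{eq:B1} are chosen so that
\begin{equation}\label{eq:Q}
[\K,B]=-Q,\qquad Q=\int dxdy\,W(x-y)\,b^*_{x,\up}b^*_{y,\dn}A_{x,y},\qquad A_{x,y}=c_{y,\dn}c_{x,\up}.
\end{equation}
Since $\hat W\in\ell^2(\Lambda^*)$ and there are finitely many $r,r'$, both $B$ and $Q$ are bounded operators on $\mathfrak h(N_\up,N_\dn)$ at fixed $L$. Also $B^n\psi_0=0$ for $n>N_\up$, and $\langle\psi_0,e^B\psi_0\rangle=1$. So $\psi$ is a well-defined unit vector in $\mathfrak h(N_\up,N_\dn)$, and by \eqref{eq:Q} it lies in the domain of $\K$. From now on $\psi$ denotes this vector.

Let $\bar\sigma$ be the spin opposite to $\sigma$. From \eqref{eq:u} and \eqref{eq:B2} we get
\begin{align}
T_{x,\sigma}&:=[b_{x,\sigma},B]=-\int_0^\infty dt\int dx'dy'\,W(x'-y')\,u^t_\sigma(x-x')\,b^{t*}_{y',\bar\sigma}c^t_{y',\bar\sigma}c^t_{x',\sigma},\label{eq:T}\\
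S_{x,y}&:=\{b_{y,\dn},T_{x,\up}\}=-\int_0^\infty dt\int dx'dy'\,W(x'-y')\,u^t_\up(x-x')u^t_\dn(y-y')\,c^t_{y',\dn}c^t_{x',\up},\label{eq:S}
\end{align}
while $\{b_{y,\sigma},T_{x,\sigma}\}=0$. The $t$-integrals in \eqref{eq:T} and \eqref{eq:S} converge in norm, as Section \ref{sec:TS} shows. Relations containing the distribution $b_{x,\sigma}$ are meant for each Fourier mode. Applied to $\psi$, they become identities between square-integrable functions, valid for almost all $x,y$.

\begin{lemma}[Exact identities]\label{lem:exact}
We have $\K\psi=-Q\psi$ and
\[
b_{x,\sigma}\psi=T_{x,\sigma}\psi,\qquad b_{y,\sigma}b_{x,\sigma}\psi=T_{y,\sigma}T_{x,\sigma}\psi,\qquad b_{y,\dn}b_{x,\up}\psi=(S_{x,y}+T_{y,\dn}T_{x,\up})\psi .
\]
\end{lemma}

\begin{proof}
The operators $\hat a^*_{k,\sigma}$ with $k\notin\BF^\sigma$ and $\hat a_{k,\sigma}$ with $k\in\BF^\sigma$ all anticommute. In terms of them, $B$ and $Q$ are even and the $T$'s are odd. Hence $B$ commutes with $Q$ and with the $T$'s, and the $T$'s anticommute with each other.

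If $Y\psi_0=0$ and $[Y,B]$ commutes with $B$, then $YB^n\psi_0=n[Y,B]B^{n-1}\psi_0$, and so $Y\psi=[Y,B]\psi$. The choices $Y=\K$ and $Y=b_{x,\sigma}$ give the first two identities. The other two follow from
\[
b_{y,\sigma'}T_{x,\sigma}\psi=\{b_{y,\sigma'},T_{x,\sigma}\}\psi-T_{x,\sigma}T_{y,\sigma'}\psi .\qedhere
\]
\end{proof}

\subsection{Key estimates}

Lemma \ref{lem:exact} expresses every term in \eqref{eq:H} through $c$, $T$ and $S$. The next proposition says that $T$ is smaller than $c$ by a factor $\kappa$, and that $S$ equals $-\varphi A$ up to a relative error $\kappa$.

\begin{proposition}[Operator bounds]\label{pro:key}
Let $D_{x,y}=S_{x,y}+\varphi(x-y)A_{x,y}$. Then
\begin{align}
\|T_{x,\sigma}\|&\le C\kappa^{5/2}&&\text{for all }x,\sigma,\label{eq:Tbound}\\
\|D_{x,y}\|&\le C\kappa^4&&\text{for }|x-y|\le R_0 .\label{eq:Dbound}
\end{align}
\end{proposition}

The part $-\varphi A$ of $S$ turns $\int V$ into $8\pi a$, and the expectation of $A^*D$ in the Fermi sea produces the Huang--Yang term. The precise statement is as follows.

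\begin{proposition}[Energy of the trial state]\label{pro:energy}
We have
\[
\frac{\langle\psi,H_N\psi\rangle}{L^3}\le\frac{E_0}{L^3}+n_\up n_\dn\Big(8\pi a+\int W\varphi\Big)-\frac1{L^9}\sum_{(p,r,r')\in\mathcal P_L}\frac{\hat W(p)^2}{\lambda+4\kappa/L}+C\kappa^8 .
\]
\end{proposition}

\section{Preliminary bounds}\label{sec:prel}

The Fourier coefficients of $u^t_\sigma$ jump at the Fermi surface, so we have no uniform control of its $L^1$ norm. The following lemma lets us use the $L^2$ norm in \eqref{eq:T} instead.

\begin{lemma}[Cubic operators]\label{lem:cubic}
Let $X_1(z),X_2(z),X_3(z)$ be operators depending norm-continuously on $z\in\Lambda$, with $\|X_j(z)\|\le m_j$ and
\[
\{X_i(z),X_j(z')\}=0,\qquad\{X_i(z),X_j(z')^*\}=\delta_{ij}\Gamma_j(z-z').
\]
Assume that $\hat\Gamma_j(k)=\int dz\,\Gamma_j(z)e^{-ik\cdot z}\in[0,1]$ for all $k\in\Lambda^*$. Then, for $g\in L^2(\Lambda)$,
\[
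\Big\|\int dz\,g(z)X_1(z)X_2(z)X_3(z)\Big\|\le\|g\|_2\,(m_1m_2+m_1m_3+m_2m_3).
\]
\end{lemma}

\begin{proof}
Call the operator $X$. Put $\alpha_j=X_j(z)X_j(z')^*$ and $\beta_j=X_j(z')^*X_j(z)$. Factors with different indices commute, and $\alpha_j+\beta_j=\Gamma_j$, evaluated at $z-z'$. Therefore
\begin{align*}
XX^*+X^*X&=\int dzdz'\,g(z)\overline{g(z')}\,\big(\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3\big)\\
&=\int dzdz'\,g(z)\overline{g(z')}\,\big(\Gamma_1\alpha_2\alpha_3+\Gamma_2\beta_1\beta_3+\Gamma_3\beta_1\beta_2-\Gamma_2\Gamma_3\beta_1\big).
\end{align*}
If $\hat\Gamma\ge0$ and $\xi$ is a vector-valued function, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
0\le\int dzdz'\,\Gamma(z-z')\langle\xi(z'),\xi(z)\rangle\le\sup_k\hat\Gamma(k)\int dz\,\|\xi(z)\|^2,
\end{equation}
and the same holds with $\langle\xi(z),\xi(z')\rangle$. Take the expectation of the four terms in a unit vector $\chi$. The first three have the form \eqref{eq:planch}, with $\xi=\bar g\,(X_2X_3)^*\chi$, $\xi=gX_1X_3\chi$ and $\xi=gX_1X_2\chi$. The fourth is nonpositive, by \eqref{eq:planch} with $\xi=gX_1\chi$, because $\Gamma_2\Gamma_3$ has nonnegative Fourier coefficients. Thus
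\[
\|X\chi\|^2\le\|g\|_2^2\,(m_2^2m_3^2+m_1^2m_3^2+m_1^2m_2^2).\qedhere
\]
\end{proof}

Let $\gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and let $h^t$ be its periodization. The Fourier coefficients of $h^t$ are $e^{-t|k|^2}$, and $\|h^t\|_1=1$. We write $u^t_\sigma=h^t+g^t_\sigma$.

\begin{lemma}[Long and short times]\label{lem:t}
For $t\ge\tau$,
\begin{equation}\label{eq:long}
\|u^t_\sigma\|_2,\ \|b^t_{x,\sigma}\|,\ \|c^t_{x,\sigma}\|\le C(\kappa/t)^{1/2}.
\end{equation}
For $0<t\le\tau$,
\begin{equation}\label{eq:short}
\|h^t\|_2,\ \|b^t_{x,\sigma}\|\le Ct^{-3/4},\qquad \|g^t_\sigma\|_2,\ \|c^t_{x,\sigma}\|\le C\kappa^{3/2},\qquad\|c^t_{x,\sigma}-c_{x,\sigma}\|\le Ct\kappa^{7/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|k|\le\kappa+\omega_\sigma(k)^{1/2}$ and $L^{-2}\le\kappa/L\le\omega_\sigma(k)$. For $q$ in the cube of side $2\pi/L$ centered at $k$, it follows that $||q|^2-|k|^2|\le C(|k|/L+L^{-2})\le C\omega_\sigma(k)$. Hence $E=|q|^2-(k_F^\sigma)^2$ satisfies $|E|\le C\omega_\sigma(k)$, and
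\[
\frac1{L^3}\sum_{k\in\Lambda^*}e^{-2t\omega_\sigma(k)}\le\int_{\R^3}dq\,e^{-t|E|/C}\le2\pi\int_\R dE\,(\kappa+|E|^{\frac12})\,e^{-t|E|/C}\le C\Big(\frac\kappa t+t^{-\frac32}\Big).
\]
By \eqref{eq:CAR}, this proves \eqref{eq:long} and the bound on $b^t$ in \eqref{eq:short}.

Now let $t\le\tau$. Since $\tau\le L^2$, we have $\|h^t\|_2^2=h^{2t}(0)\le Ct^{-3/2}$. The Fourier coefficients of $g^t_\sigma$ are bounded by $1$ in $\BF^\sigma$. Outside $\BF^\sigma$ they equal $e^{-t|k|^2}(e^{t((k_F^\sigma)^2-\kappa/L)}-1)$, which is at most $Ct\kappa^2e^{-t|k|^2}$ in absolute value. So $\|g^t_\sigma\|_2\le n_\sigma^{1/2}+C\kappa^2t^{1/4}\le C\kappa^{3/2}$. The two bounds involving $c^t$ follow from \eqref{eq:CAR} and $0\le\omega_\sigma\le2\kappa^2$ on $\BF^\sigma$.
\end{proof}

\section{Bounds on the operators $T$ and $S$}\label{sec:TS}

In this section we prove Proposition \ref{pro:key}. We use repeatedly that $\kappa^{3/2}\le t^{-3/4}$ for $t\le\tau$.

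\subsection{Bound on $T$}

Substituting $x'=z$ and $y'=z-w$ in \eqref{eq:T} gives
\[
T_{x,\sigma}=-\int dw\,W(w)\int_0^\infty dt\,Y_{t,w},\qquad Y_{t,w}=\int dz\,u^t_\sigma(x-z)\,b^{t*}_{z-w,\bar\sigma}\,c^t_{z-w,\bar\sigma}\,c^t_{z,\sigma}.
\]
The three operators in $Y_{t,w}$ involve disjoint sets of modes. They satisfy the hypotheses of Lemma \ref{lem:cubic}, each $\hat\Gamma_j$ being $e^{-2t\omega}$ times a characteristic function.

For $t\ge\tau$, Lemma \ref{lem:cubic} and \eqref{eq:long} give $\|Y_{t,w}\|\le C(\kappa/t)^{3/2}$. For $t\le\tau$ we insert $u^t_\sigma=h^t+g^t_\sigma$. We bound the term with $h^t$ by the triangle inequality, using $\|h^t\|_1=1$, and the term with $g^t_\sigma$ by Lemma \ref{lem:cubic}. By \eqref{eq:short}, both are at most $C\kappa^3t^{-3/4}$. Hence
\[
\|T_{x,\sigma}\|\le C\kappa^3\int_0^\tau t^{-\frac34}dt+C\kappa^{\frac32}\int_\tau^\infty t^{-\frac32}dt\le C\kappa^{\frac52},
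\]
which is \eqref{eq:Tbound}.

\subsection{Approximation of $S$}

\textbf{Step 1: Reduction to heat kernels.} By the Cauchy--Schwarz inequality,
\[
\int dx'dy'\,W(x'-y')\,|f_1(x-x')|\,|f_2(y-y')|\le8\pi a\,\|f_1\|_2\|f_2\|_2 .
\]
Combining this with Lemma \ref{lem:t}, we can make three successive changes in \eqref{eq:S}.
\begin{itemize}
\item Dropping the times $t\ge\tau$ costs at most $C\int_\tau^\infty(\kappa/t)^2dt\le C\kappa^4$ in norm.
\item Replacing $u^t_\up$ and $u^t_\dn$ by $h^t$ costs at most $C\int_0^\tau\kappa^{3/2}t^{-3/4}\kappa^3\,dt\le C\kappa^4$.
\item Replacing both operators $c^t$ by $c$ costs at most $C\int_0^\tau t^{-3/2}\,t\kappa^5\,dt\le C\kappa^4$.
\end{itemize}
Thus $\|S_{x,y}+\int_0^\tau M_t\,dt\|\le C\kappa^4$, where
\[
M_t=\int dx'dy'\,W(x'-y')\,h^t(x-x')h^t(y-y')\,A_{x',y'}.
\]
Since $\|M_t\|\le C\kappa^3\|W\|_2\|h^{2t}\|_2$ is integrable near $t=0$, we also see that \eqref{eq:S} converges in norm for all $x,y$.

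\medskip
\noindent\textbf{Step 2: The scattering solution.} Take representatives $x,y\in\R^3$ with $|x-y|\le R_0$. We unfold the integral in $M_t$ to $\R^6$ and put $x'=x+Z+z/2$, $y'=y+Z-z/2$. As $\gamma_t(Z+z/2)\gamma_t(Z-z/2)=\gamma_{t/2}(Z)\gamma_{2t}(z)$,
\begin{equation}\label{eq:M}
M_t=\int_{\R^3}dz\,W(x-y+z)\,\gamma_{2t}(z)\int_{\R^3}dZ\,\gamma_{t/2}(Z)\,A_{x+Z+z/2,\;y+Z-z/2}.
\end{equation}
Here $W$ may be replaced by $W_\infty$. Indeed, for $n\neq0$ the function $W_\infty(x-y+z+Ln)$ is supported in $|z|\ge L|n|/2$, and $\gamma_{2t}(z)\le Ct^{1/2}|z|^{-4}$. All these terms together contribute at most $C\kappa^3\tau^{3/2}L^{-4}\le C\kappa^4$ to $\int_0^\tau M_t\,dt$.

By \eqref{eq:c}, the first and second derivatives of $A$ are bounded by $C\kappa^4$ and $C\kappa^5$, respectively. In the inner integral in \eqref{eq:M}, we first remove the shifts $\pm z/2$ and then expand in $Z$. The linear term vanishes because $\gamma_{t/2}$ is even. So this integral differs from $A_{x,y}$ by at most $C(\kappa^4|z|+\kappa^5t)$.

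Finally, $\int_0^\infty\gamma_{2t}(z)dt=(8\pi|z|)^{-1}$, so \eqref{eq:W} gives
\[
\varphi(x-y)=\int_{\R^3}dz\,W_\infty(x-y+z)\int_0^\infty dt\,\gamma_{2t}(z).
\]
Consequently
\[
\Big\|\int_0^\tau M_t\,dt-\varphi(x-y)A_{x,y}\Big\|\le C\kappa^4+C\sup_{z\ne0}\Big(\int_0^\tau\gamma_{2t}(z)\big(\kappa^4|z|+\kappa^5t\big)dt+\kappa^3\int_\tau^\infty\gamma_{2t}(z)dt\Big).
\]
The term containing $|z|$ is at most $\kappa^4/8\pi$. The other two are at most $C\kappa^4$, since $\gamma_{2t}\le t^{-3/2}$. This proves \eqref{eq:Dbound} and completes the proof of Proposition \ref{pro:key}.\qed

\section{Energy of the trial state}\label{sec:energy}

In this section we prove Proposition \ref{pro:energy}, by inserting Lemma \ref{lem:exact} in \eqref{eq:H}. Only points with $|x-y|\le R_0$ contribute. We often omit the arguments of $A_{x,y}$, $D_{x,y}$, $V(x-y)$, $W(x-y)$ and $\varphi(x-y)$. Let $R=D+T_{y,\dn}T_{x,\up}$. By Lemma \ref{lem:exact}, Proposition \ref{pro:key} and \eqref{eq:c},
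\begin{equation}\label{eq:bb}
b_{y,\dn}b_{x,\up}\psi=(R-\varphi A)\psi,\qquad\|R\|\le C\kappa^4,\qquad\|A\|^2\le n_\up n_\dn\le C\kappa^6 .
\end{equation}
For the same reasons, the mixed terms satisfy, for all spins,
\begin{equation}\label{eq:mixed}
\|b_{x,\sigma}c_{y,\sigma'}\psi\|=\|c_{y,\sigma'}b_{x,\sigma}\psi\|=\|c_{y,\sigma'}T_{x,\sigma}\psi\|\le C\kappa^4 .
\end{equation}

\medskip
\noindent\textbf{Equal spins.} We have $\|b_{y,\sigma}b_{x,\sigma}\psi\|=\|T_{y,\sigma}T_{x,\sigma}\psi\|\le C\kappa^5$. Moreover $c_{y,\sigma}c_{x,\sigma}=(c_{y,\sigma}-c_{x,\sigma})c_{x,\sigma}$ has norm at most $C\kappa^4$, by \eqref{eq:c}. With \eqref{eq:mixed} this gives
\begin{equation}\label{eq:equal}
\|a_{y,\sigma}a_{x,\sigma}\psi\|^2\le C\kappa^8 .
\end{equation}

\medskip
\noindent\textbf{Opposite spins.} By \eqref{eq:bb},
\[
a_{y,\dn}a_{x,\up}\psi=\big((1-\varphi)A+R\big)\psi+c_{y,\dn}b_{x,\up}\psi+b_{y,\dn}c_{x,\up}\psi .
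\]
Consider the number of excited particles of spin $\up$ minus the number of those of spin $\dn$. This operator commutes with $B$, so it annihilates $\psi$. On the three vectors on the right it takes the values $0$, $-1$ and $1$. They are therefore orthogonal, and \eqref{eq:bb} and \eqref{eq:mixed} yield
\begin{equation}\label{eq:opp}
\|a_{y,\dn}a_{x,\up}\psi\|^2\le(1-\varphi)^2\|A\psi\|^2+2(1-\varphi)\Re\langle A\psi,R\psi\rangle+C\kappa^8 .
\end{equation}

\medskip
\noindent\textbf{Kinetic energy.} From $\K\psi=-Q\psi$ and \eqref{eq:bb},
\begin{equation}\label{eq:kin}
\langle\psi,\K\psi\rangle=-\int dxdy\,W\,\Re\langle b_{y,\dn}b_{x,\up}\psi,A\psi\rangle=\int dxdy\,W\big(\varphi\|A\psi\|^2-\Re\langle A\psi,R\psi\rangle\big).
\end{equation}
We insert \eqref{eq:equal}--\eqref{eq:kin} in \eqref{eq:H} and use $V(1-\varphi)=W$. This gives
\begin{align}\label{eq:sum}
\langle\psi,H_N\psi\rangle-E_0&\le\int dxdy\,W\big(\|A\psi\|^2+\Re\langle A\psi,R\psi\rangle\big)+C\kappa^8L^3\nonumber\\
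&\le8\pi a\,n_\up n_\dn L^3+\int dxdy\,W\,\Re\langle\psi,A^*D\psi\rangle+C\kappa^8L^3,
\end{align}
where the second line uses $W\ge0$ and $\|A\|\,\|T_{y,\dn}T_{x,\up}\|\le C\kappa^8$.

\medskip
\noindent\textbf{The Huang--Yang term.} It remains to replace $\psi$ by $\psi_0$ in \eqref{eq:sum}. The operator $D$ is a linear combination of the products $\hat a_{r',\dn}\hat a_{r,\up}$. Hence $D'=[c^*_{y,\dn},D]$ is linear in the $\hat a_{r,\up}$, and in the identity
\[
A^*D=\{c^*_{x,\up},D'\}-D'c^*_{x,\up}+c^*_{x,\up}D\,c^*_{y,\dn}
\]
the anticommutator is a number. Since the $c^*$ annihilate $\psi_0$, this number is $\langle\psi_0,A^*D\psi_0\rangle$. By \eqref{eq:c} and \eqref{eq:Dbound},
\[
\big|\langle\psi,A^*D\psi\rangle-\langle\psi_0,A^*D\psi_0\rangle\big|\le C\kappa^{\frac{11}2}\big(\|c^*_{x,\up}\psi\|+\|c^*_{y,\dn}\psi\|\big).
\]
By \eqref{eq:balance} and \eqref{eq:Tbound}, $\int dx\,\|c^*_{x,\sigma}\psi\|^2=\int dx\,\|T_{x,\sigma}\psi\|^2\le C\kappa^5L^3$, and so $\int dx\,\|c^*_{x,\sigma}\psi\|\le C\kappa^{5/2}L^3$. The replacement thus costs at most $C\kappa^8L^3$.

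Finally, $\|A\psi_0\|^2=n_\up n_\dn$ and $S_{x,y}\psi_0=b_{y,\dn}b_{x,\up}B\psi_0$. Therefore
\begin{align*}
\int dxdy\,W\,\langle\psi_0,A^*D\psi_0\rangle&=L^3n_\up n_\dn\int W\varphi+\langle Q\psi_0,B\psi_0\rangle\\
&=L^3n_\up n_\dn\int W\varphi-\frac1{L^6}\sum_{(p,r,r')\in\mathcal P_L}\frac{\hat W(p)^2}{\lambda+4\kappa/L},
\end{align*}
because the monomials in \eqref{eq:B1} map $\psi_0$ to orthonormal vectors. This proves Proposition \ref{pro:energy}.\qed

\section{Conclusion of Theorem \ref{thm}}\label{sec:concl}

We let $L\to\infty$ in Proposition \ref{pro:energy}. The term $E_0/L^3$ converges to the first term in \eqref{eq:main}. By \eqref{eq:W}, $\int W\varphi=(2\pi)^{-3}\int_{\R^3}dp\,\hat W(p)^2/(2|p|^2)$. We write the sum over $\mathcal P_L$ as the integral of a nonnegative step function, which converges pointwise to $\hat W^2/\lambda$ in the interior of $\mathcal P$. The sum enters with a minus sign, so Fatou's lemma gives
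\begin{equation}\label{eq:limit}
e(\rho_\up,\rho_\dn)\le\frac35(6\pi^2)^{\frac23}\Big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\Big)+8\pi a\rho_\up\rho_\dn+\frac1{(2\pi)^9}\int_{\R^3}dp\,\hat W(p)^2G(p)+C\kappa^8,
\end{equation}
where
\begin{equation}\label{eq:G}
G(p)=\int_{|r|\le k_F^\up}dr\int_{|r'|\le k_F^\dn}dr'\,\Big(\frac1{2|p|^2}-\frac{\ind_{\mathcal P}(p,r,r')}{\lambda(p,r,r')}\Big).
\end{equation}

\begin{lemma}[Decay of $G$]\label{lem:G}
We have $|G(p)|\le C\min\{\kappa^6|p|^{-2},\kappa^8|p|^{-4}\}$.
\end{lemma}

\begin{proof}
For $|p|>4\kappa$ the characteristic function in \eqref{eq:G} equals $1$. Moreover $\lambda=2|p|^2(1+\theta)$, where $\theta=p\cdot(r-r')/|p|^2$ satisfies $|\theta|\le2\kappa/|p|\le1/2$. The integrand is $(2|p|^2)^{-1}(\theta-\theta^2/(1+\theta))$, and $\theta$ integrates to zero. Hence $|G(p)|\le C\kappa^8|p|^{-4}$.

For $|p|\le4\kappa$ we use the coordinates
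\begin{equation}\label{eq:xi}
\ell=|p|,\qquad\xi=\frac\ell2+\frac{r\cdot p}\ell,\qquad\zeta=\frac\ell2-\frac{r'\cdot p}\ell,\qquad\text{so that}\quad\lambda=2\ell(\xi+\zeta).
\end{equation}
On $\mathcal P$ we have $\xi,\zeta\in(0,3\kappa]$. The components of $r,r'$ orthogonal to $p$ give a factor $C\kappa^4$, so $\int drdr'\,\ind_{\mathcal P}/\lambda\le C\kappa^5/\ell$. Hence $|G(p)|\le C\kappa^6|p|^{-2}$.
\end{proof}

Since $W_\infty$ is even and has compact support, $|\hat W(p)^2-(8\pi a)^2|\le C\min\{|p|^2,1\}$. By Lemma \ref{lem:G}, replacing $\hat W(p)$ by $8\pi a$ in \eqref{eq:limit} costs at most
\[
C\kappa^8\int_{\R^3}dp\,\frac{\min\{|p|^2,1\}}{|p|^4}\le C\kappa^8 .
\]
The third term in \eqref{eq:limit} then becomes $\frac{a^2}{8\pi^7}\int_{\R^3}G$, which equals $a^2\rho_\up^{7/3}F(\rho_\dn/\rho_\up)$ by Lemma \ref{lem:F}. As $\kappa^3\le6\pi^2\rho$, this proves \eqref{eq:main}. The formula for equal densities follows from the value of $\Phi(1)$.\qed

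\appendix

\section{Evaluation of the Huang--Yang integral}

The value of the following integral is known; see \cite{Kanno} and \cite[Appendix B]{GHNS1}. For completeness we give a derivation, which avoids principal values.

\begin{lemma}\label{lem:F}
We have $\displaystyle\int_{\R^3}G=\frac{2\pi^3}{315}\,(k_F^\up)^7\,\Phi(k_F^\dn/k_F^\up)=8\pi^7\rho_\up^{7/3}F(\rho_\dn/\rho_\up)$.
\end{lemma}

\begin{proof}
The second equality follows from the definition of $F$. For the first we may assume that both densities are positive.

\medskip
\noindent\emph{Step 1: Transverse integration.} We use the coordinates \eqref{eq:xi}. At fixed $\xi$, the section of the set $\{|r|\le k_F^\up<|r+p|\}$ is empty if $\xi\le0$. For $\xi>0$ it is a disc or an annulus, of area
\[
\pi\big[(k_F^\up)^2-(\xi-\tfrac\ell2)^2\big]_+-\pi\big[(k_F^\up)^2-(\xi+\tfrac\ell2)^2\big]_+=2\pi\int_0^{k_F^\up}d\alpha\,\alpha\,\ind\big\{|\alpha-\tfrac\ell2|<\xi<\alpha+\tfrac\ell2\big\}.
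\]
The same holds for $r'$ and $\zeta$. Therefore
\[
G(p)=\frac{2\pi^2}{\ell^2}\int_0^{k_F^\up}\!d\alpha\int_0^{k_F^\dn}\!d\beta\,\alpha\beta\big(4\alpha\beta-\ell\,\Theta(\ell)\big),\qquad
\Theta(\ell)=\int_{|\alpha-\ell/2|}^{\alpha+\ell/2}\!d\xi\int_{|\beta-\ell/2|}^{\beta+\ell/2}\frac{d\zeta}{\xi+\zeta}.
\]
The function $\Theta$ is bounded, and $\Theta(\ell)=4\alpha\beta/\ell+O(\ell^{-3})$ for large $\ell$, uniformly in $\alpha,\beta\le\kappa$. By Fubini's theorem,
\begin{equation}\label{eq:GJ}
\int_{\R^3}G=8\pi^3\int_0^{k_F^\up}\!d\alpha\int_0^{k_F^\dn}\!d\beta\,\alpha\beta\,J(\alpha,\beta),\qquad J(\alpha,\beta)=\int_0^\infty\big(4\alpha\beta-\ell\,\Theta(\ell)\big)d\ell .
\end{equation}

\medskip
\noindent\emph{Step 2: Computation of $J$.} By symmetry assume $\alpha>\beta>0$, and put $s=\alpha+\beta$, $d=\alpha-\beta$. With $\eta(x)=x\ln x$,
\begin{align*}
\Theta(\ell)&=\eta(\ell+s)-\eta(\max\{s,\ell+d\})-\eta(\max\{s,\ell-d\})+\eta(\max\{d,|\ell-s|\}),\\
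\Theta'(\ell)&=\ln(\ell+s)-\ind_{\{\ell<2\beta\}}\ln(s-\ell)-\ind_{\{\ell>2\beta\}}\ln(\ell+d)+\ind_{\{\ell>2\alpha\}}\ln\frac{\ell-s}{\ell-d}.
\end{align*}
An integration by parts gives $2J=\lim_{M\to\infty}\big(4\alpha\beta M+\int_0^M\ell^2\Theta'(\ell)\,d\ell\big)$. A primitive of $\ell^2\ln|\ell+c|$ is
\[
P_c(\ell)=\tfrac13(\ell^3+c^3)\ln|\ell+c|-\tfrac19\ell^3+\tfrac16c\ell^2-\tfrac13c^2\ell .
\]
Since $(P_c+P_{-c})(M)=2P_0(M)-c^2M+O(1/M)$ and $s^2-d^2=4\alpha\beta$, the terms at $\ell=M$ cancel $4\alpha\beta M$. We are left with
\begin{align*}
2J&=(P_{-s}-P_s)(0)+(P_d-P_{-s})(2\beta)+(P_{-d}-P_{-s})(2\alpha)\\
&=4\alpha\beta s+\tfrac13\big(8\alpha^3+8\beta^3-2s^3\big)\ln(s/d).
\end{align*}
As $8\alpha^3+8\beta^3-2s^3=6sd^2$, this means
\begin{equation}\label{eq:J}
J(\alpha,\beta)=(\alpha+\beta)\Big(2\alpha\beta+(\alpha-\beta)^2\ln\frac{\alpha+\beta}{|\alpha-\beta|}\Big).
\end{equation}

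\medskip
\noindent\emph{Step 3: Comparison with $\Phi$.} The polynomial in front of the third logarithm in \eqref{eq:Phi} is $21\,\Pi(y)$, with $\Pi(y)=(1-y)^4(1+y)(1+3y+y^2)$. So $\alpha^7\Phi(\beta/\alpha)$ is $C^2$ for $\alpha,\beta>0$. It extends continuously by zero to both axes, and its mixed derivative is $\alpha^5(\mathcal D\Phi)(\beta/\alpha)$, where $\mathcal D\Phi=6\Phi'-y\Phi''$. In view of \eqref{eq:GJ}, \eqref{eq:J} and $8/1260=2/315$, it suffices to check that
\begin{equation}\label{eq:DPhi}
\mathcal D\Phi(y)=2520\,y^2(1+y)+1260\,y(1+y)(1-y)^2\ln\frac{1+y}{|1-y|}.
\end{equation}
We have $\mathcal Dy^n=n(7-n)y^{n-1}$. Thus $\mathcal D1=\mathcal Dy^7=0$ and $\mathcal D\Pi=-60y(1+y)(1-y)^2$, which gives the logarithmic term in \eqref{eq:DPhi}. The derivatives that fall on the three logarithms in \eqref{eq:Phi} contribute
\begin{multline*}
-336y^6-48\,\frac{6+y-y^2+y^3-y^4+y^5-y^6-7y^7}{1+y}\\
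-84\,\frac{3+3y-4y^2-4y^3-4y^4+3y^5+3y^6}{1+y},
\end{multline*}
which equals $-540+240y+144y^2+144y^3+240y^4-540y^5$. The second line of \eqref{eq:Phi} contributes $540-240y+2376y^2+2376y^3-240y^4+540y^5$. The sum is $2520\,y^2(1+y)$, as required.
\end{proof}

\end{document}
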